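\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[small]{titlesec}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]

\newcommand{\inlinesubsection}[1]{\refstepcounter{subsection}\textbf{\thesubsection\ #1. }}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{I\!I}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{\textbf{Smooth approximation of one--sided minimizing CMC hypersurfaces via inner parallel sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Leskas' theorem that a CMC boundary in $\R^8$ with an isolated singularity, which minimizes the prescribed mean curvature functional on one side, is locally a limit of smooth CMC boundaries with the same mean curvature. We minimize inside the inner parallel sets of the given region. These obstacles turn out to be inactive, so the classical theory of minimizing boundaries applies, and a density argument shows that only countably many of the minimizers are singular. The tangent cone is only required to be non--flat. A separate argument covers regular tangent cones in higher dimensions.
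\end{abstract}

\section{Introduction}

From ambient dimension $8$ onwards, area minimizing hypersurfaces can be singular \cite{BDG}. Hardt and Simon \cite{HS} showed that an isolated singularity with a regular tangent cone disappears when the boundary data are pushed to one side. Their proof rests on a classification of the minimizers that lie on one side of the cone. Generic regularity was subsequently obtained by Smale \cite{Smale} for homological minimizers in dimension $8$, and by Chodosh, Mantoulidis and Schulze \cite{CMS} in dimensions $9$ and $10$.

The Hardt--Simon theorem was extended by Liu \cite{Liu} to stationary hypersurfaces that minimize on one side only, and by Bellettini and Leskas \cite{BL} to minimizers of the prescribed mean curvature functional. Leskas \cite{Leskas} recently treated one--sided minimizers of this functional. His proof solves an obstacle problem whose obstacle is the singular hypersurface itself. It relies on the regularity theory for stable varifolds \cite{BW,Wick}, on maximum principles for singular hypersurfaces, on uniqueness of tangent cones \cite{SimonAs} and on Liu's version of the Hardt--Simon classification. Here we prove the same theorem, under weaker hypotheses, without any of these results.

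\medskip
For $\lambda\in\R$, an open set $U$ and a set of locally finite perimeter $F$, put
\[J_\lambda(F;U):=\Per_U(F)-\lambda|F\cap U|.\]
A set $A$ \emph{minimizes $J_\lambda$ on one side} in a ball $B$ if $J_\lambda(A;U)\le J_\lambda(F;U)$ for all $F\subset A$ that agree with $A$ outside $B$, where $U$ is any bounded open set containing $\overline B$. It is \emph{critical} in $B$ if the varifold associated to $\partial^*A$ has generalized mean curvature $\lambda\nu_A$ in $B$, where $\nu_A$ is the inner unit normal.

\begin{thm}\label{main}
Let $\lambda\in\R$ and let $A\subset\R^8$ have locally finite perimeter, with $0\in\partial A$. Suppose that, in some ball about the origin, $A$ is critical, $A$ minimizes $J_\lambda$ on one side, and $\partial A\setminus\{0\}$ is smoothly embedded. Suppose also that some varifold tangent of $\partial A$ at the origin is not supported in a hyperplane.

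Then there are $r>0$ and sets of finite perimeter $A_j\subset A$ such that:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item each $A_j$ minimizes $J_\lambda$ on one side in $B_r$;
\item each $\partial A_j\cap B_r$ is a smoothly embedded hypersurface of mean curvature $\lambda$;
\item $\chi_{A_j}\to\chi_A$ in $L^1(B_r)$, and $\partial A_j\to\partial A$ smoothly on compact subsets of $B_r\setminus\{0\}$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1]{Leskas}, where the tangent cone is also assumed to be regular, of multiplicity--1 and minimizing on one side. In particular, the question raised there, whether higher multiplicity can occur, need not be settled for the purpose of approximation.

\medskip
The proof has two ingredients. First, as obstacle we use the set $K_t$ of points of $A$ at distance at least $t$ from $\partial A$. It is the intersection of the translates $A+v$, $|v|\le t$. Since the tangent cone is not flat, $K_t$ contains none of the singular points of these translates. Near a point of $K_t$ each translate is therefore calibrated, and it follows that a minimizer $E_t$ constrained to lie in $K_t$ is locally an unconstrained minimizer (Section \ref{sec:obstacle}). By construction it stays away from the origin. Second, the sets $E_t$ are nested and have disjoint boundaries. If uncountably many were singular, a blow--up would produce a singular minimizing cone lying on one side of a translate of itself, which is impossible (Section \ref{sec:count}). In Section \ref{sec:approx} we check that $E_t\to A$ and conclude.

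Both ingredients have precedents. The regularity of nearest points on a minimal hypersurface has long been used in comparison arguments, for instance by Gromov \cite[Appendix C]{Gromov} and Ilmanen \cite{Ilm}; see Wang \cite{Wang} for related work on mean convex cones. That a density drop can replace the Hardt--Simon classification is due to Chodosh, Choi, Mantoulidis and Schulze \cite[Appendix D]{CCMS}. Section \ref{sec:count} is a soft version, for $J_\lambda$, of their argument and of its development for families of minimizers in \cite{CMS,CMS2}; compare also \cite{FRS}. Our contribution is the choice of obstacles, which makes this argument available for one--sided minimizers.

\medskip
Leskas also indicates an extension to higher dimensions. For completeness we prove it in Section \ref{sec:higher}, again with no minimizing assumption on the cone. That section plays no part in the proof of Theorem \ref{main}.

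\begin{thm}\label{higher}
Theorem \ref{main} holds in $\R^{n+1}$ for every $n\ge7$, provided that some varifold tangent of $\partial A$ at the origin is a non--flat regular cone of multiplicity--1.
\end{thm}

\section{Parallel obstacle problems}\label{sec:obstacle}

\noindent
In this section we construct the sets $E_t$. We work in $\R^{n+1}$ for any $n\geq 7$.

\medskip
\noindent
\inlinesubsection{Preliminaries}\label{prelim}Inclusions between sets of finite perimeter are understood up to null sets, and $\partial E$ is the support of the perimeter measure of $E$. Mean curvature is taken with respect to the inner normal. For bounded $F$ we write $J(F):=J_\lambda(F;\R^{n+1})$. By \cite[Lemma 12.22]{Maggi},
\begin{equation}\label{submod}
J(F\cap G)+J(F\cup G)\le J(F)+J(G).
\end{equation}
We say that $E$ \emph{minimizes $J_\lambda$} in a bounded open set $U$ if $J_\lambda(E;U)\le J_\lambda(F;U)$ whenever $E\triangle F\Subset U$. Set $\Theta(E,x,\rho):=\Per_{B_\rho(x)}(E)/(\omega_n\rho^n)$. We use the following classical facts; see \cite[Part III]{Maggi} and \cite[\S\S 17, 35--37]{SimonGMT} for (a)--(d).

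\begin{enumerate}[label=(\alph*)]
\item Let $E$ minimize $J_\lambda$ in $U$ and let $x\in\partial E\cap U$. Then $e^{|\lambda|\rho}\Theta(E,x,\rho)$ is non--decreasing while $B_\rho(x)\subset U$. Its limit at $\rho=0$ is the density $\Theta(E,x)\ge1$, and the blow--ups of $E$ at $x$ are perimeter minimizing cones of this density. The density is $1$ if and only if $x$ is \emph{regular}, that is, $\partial E$ is a smooth hypersurface of mean curvature $\lambda$ near $x$. A perimeter minimizer in $\R^{n+1}$ for which $\Theta(E,0,\cdot)$ is constant is a cone.

\item If $E_i$ minimizes $J_{\lambda_i}$ in $U$ and $\lambda_i\to\lambda$, then a subsequence converges in $L^1_{\rm loc}(U)$ to a minimizer of $J_\lambda$. The perimeter measures converge weakly, and the boundaries converge locally in the Hausdorff sense and smoothly near every regular point of the limit.

\item A stationary cone $V$ supported in a half--space $\{y\cdot e\le0\}$ is supported in $\{y\cdot e=0\}$. (Testing with $\phi(|y|)e$, for a non--increasing cutoff $\phi$, gives $\int\phi'(|y|)\,|y|^{-1}\,y\cdot e\,d\mu_V=0$.) Consequently, the point $x$ in (a) is regular if it lies on the boundary of an open ball that misses $\partial E$.

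\item The boundary of a perimeter minimizing cone in $\R^8$ is smooth away from its vertex.

\item If two nested sets have smooth boundaries of the same constant mean curvature near a common boundary point, then they coincide near that point (Hopf's maximum principle). Any two smooth closed minimal hypersurfaces of $S^n$ intersect \cite{Frankel}; in particular an embedded one is connected.
\end{enumerate}

\noindent
\inlinesubsection{Inner parallel sets}Let $A$ satisfy the hypotheses of Theorem \ref{main}, in $\R^{n+1}$. After a dilation we may assume that they hold in $B_4$, that $|\lambda|<1$ and that $\mathcal H^n(\partial A\cap\partial B_2)=0$. We take $A\cap B_4$ to be relatively closed, with topological boundary $\partial A$ in $B_4$. By criticality, $\partial A\cap B_4\setminus\{0\}$ has mean curvature $\lambda$. Define the compact sets
\[K:=A\cap\overline B_3,\qquad K_t:=\{x\mid \overline B_t(x)\subset K\}=\bigcap_{|v|\le t}(K+v)\quad(t\ge0).\]
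In the proof of Theorem \ref{main}, the tangent cone enters only through the next lemma.

\begin{lem}\label{away}
If $t>0$ and $x\in K_t$, then $|x|>t$.
\end{lem}

\begin{proof}
The ball $B_t(x)$ misses $\partial A$, so $|x|\ge t$. If $|x|=t$, then every varifold tangent at the origin is supported in $\{y\cdot x\le0\}$. It is a stationary cone, because $A$ is critical. By (c) it is supported in a hyperplane, contrary to our hypothesis.
\end{proof}

\begin{lem}\label{calib}
For every $\delta>0$ there is $\rho>0$ such that $K$ minimizes $J_\lambda$ in $B_\rho(y)$ whenever $\delta\le|y|\le2$.
\end{lem}

\begin{proof}
By compactness it suffices to find one ball $B$ about each such $y$. Let $F\triangle K\Subset B$.

If $y\in\partial K$, choose $B$ inside a cylinder in which $K$ is the subgraph of a smooth function. Extend the outer unit normal of the graph to a field $X$ that is constant along the axis of the cylinder. Then $|X|=1$ and $\Div X=\lambda$, so the divergence theorem gives $\lambda(|F|-|K|)\le\Per_B(F)-\Per_B(K)$.

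If $y\notin\partial K$, choose $B$ of radius less than $1$ and disjoint from $\partial K$, and put $W=F\triangle K$. The divergence theorem for the field $x-y$ gives $(n+1)|W|\le\Per(W)$. Hence $J(F)-J(K)\ge\Per(W)-|\lambda||W|\ge0$.
\end{proof}

The following lemma is the key point.

\begin{lem}[The obstacle is inactive]\label{inactive}
Let $t\ge0$ and $B=B_\rho(x)$, and suppose that $K$ minimizes $J_\lambda$ in $B_\rho(y)$ for every $y\in\overline B_t(x)$. Let $E\subset K_t$ be a set of finite perimeter with $J(E)\le J(F)$ for all $F\subset K_t$ such that $F\triangle E\Subset B$. Then $E$ minimizes $J_\lambda$ in $B$.
\end{lem}

\begin{proof}
Let $F\triangle E\Subset B$ and $|v|\le t$. The set $K+v$ minimizes $J_\lambda$ in $B$ and contains $E$, so $J(F\cup(K+v))\ge J(K+v)$. By \eqref{submod},
\[J(F\cap(K+v))\le J(F).\]
The set $F\cap(K+v)$ again differs from $E$ only within $F\triangle E$. We may therefore repeat this step along a dense sequence $v_1,v_2,\dots$ in $\overline B_t$. As $K$ is closed, the resulting sets decrease to $F\cap K_t$. Lower semi--continuity gives $J(F\cap K_t)\le J(F)$, and $J(E)\le J(F\cap K_t)$ by assumption.
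\end{proof}

\noindent
\inlinesubsection{A nested family of minimizers}Fix $\epsilon\in(0,1)$. For small $t$, the part of $\partial K_t$ in $B_{3-t}\setminus B_\epsilon$ lies in a smooth hypersurface parallel to $\partial A$, and these hypersurfaces converge smoothly to $\partial A$ as $t\to0$. Thus $K_t\setminus B_\epsilon$ has finite perimeter for small $t$, and
\begin{equation}\label{energy}
\limsup_{t\to0}J_\lambda(K_t\setminus B_\epsilon;B_2)\le J_\lambda(K;B_2)+\mathcal H^n(\partial B_\epsilon)+|B_\epsilon|.
\end{equation}
In particular there is $t_0\in(0,\frac12)$ such that $L_t:=K_t\setminus B_{1+t}$ has finite perimeter for $0<t<t_0$. For such $t$ consider the problem
\begin{equation}\label{problem}
\min\{J(F)\mid L_t\subset F\subset K_t\}.
\end{equation}
By compactness and lower semi--continuity, its solutions form a non--empty compact subset of $L^1$. Let $E_t$ be a solution of largest volume.

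\begin{Prop}\label{family}
The sets $E_t$, $0<t<t_0$, have the following properties.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $E_t$ minimizes $J_\lambda$ on one side in $B_1$, and $|x|>t$ for all $x\in\partial E_t$.
\item For every $\delta>0$ there is $\rho>0$, independent of $t$, such that $E_t$ minimizes $J_\lambda$ in $B_\rho(x)$ whenever $t+\delta\le|x|\le1-\delta$.
\item If $s<t$, then $E_t\subset E_s$ and $\partial E_t\cap\partial E_s=\emptyset$.
\end{enumerate}
\end{Prop}

\begin{proof}
Any $F\subset K_t$ that agrees with $E_t$ outside $B_1$ is admissible in \eqref{problem}. This and Lemma \ref{away} give (i). It also gives (ii), by Lemma \ref{inactive} with the radius $\rho\le\delta$ provided by Lemma \ref{calib}.

For (iii), let $|v|\le t-s$ and $G=E_t+v$. We have $K_t+v\subset K_s$ and $L_t+v\subset L_s$. Hence $G\cap E_s$ lies between $L_t+v$ and $K_t+v$, so that $J(G\cap E_s)\ge J(G)$. By \eqref{submod}, $J(G\cup E_s)\le J(E_s)$. Since $G\cup E_s$ lies between $L_s$ and $K_s$, it solves the same problem as $E_s$. The maximality of $|E_s|$ now yields
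\[E_t+v\subset E_s\qquad\text{for all }|v|\le t-s.\]
Every $x\in\partial E_t$ is a limit of points where $E_t$ has Lebesgue density $1$. So $E_s$ has full measure in $B_{t-s}(x)$, and $x\notin\partial E_s$.
\end{proof}

By (i) and (ii), $E_t$ minimizes $J_\lambda$ in a neighborhood of each point of $\partial E_t\cap B_1$.

\section{Countably many singular minimizers}\label{sec:count}

\noindent
In this section $n=7$.

\begin{lem}\label{cones}
Let $P,Q\subset\R^8$ be perimeter minimizing cones that are singular at their common vertex $0$. If $Q+\xi\subset P$, then $\xi=0$.
\end{lem}

\begin{proof}
By scaling, $Q+s\xi\subset P$ for all $s>0$, and hence $Q\subset P$. By (d), the links of $\partial P$ and $\partial Q$ are smooth closed minimal hypersurfaces of $S^7$. By (e) they are connected, they meet, and therefore they coincide. So $Q=P$.

Now $P+s\xi\subset P$ for $s>0$, which gives $f:=\xi\cdot\nu_P\ge0$ on the link $\Gamma$. The components of the normal of a minimal hypersurface of the sphere satisfy $\Delta_\Gamma f=-|\II_\Gamma|^2f$. Thus $f$ is superharmonic on $\Gamma$, hence constant. Since $\Gamma$ is not totally geodesic, $f=0$. It follows that $P+\xi=P$, so $\xi$ is a singular point of $\partial P$. By (d), $\xi=0$.
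\end{proof}

\begin{Prop}\label{countable}
For all but countably many $t\in(0,t_0)$, every point of $\partial E_t\cap B_1$ is regular.
\end{Prop}

\begin{proof}
Suppose that for uncountably many $t$ there is a singular point $x_t\in\partial E_t\cap B_1$, and let $\theta_t>1$ be its density. The points $(t,x_t,\theta_t,|E_t|)$ form an uncountable subset of $\R^{11}$, so one of them is a limit of others. We obtain a parameter $t$ and parameters $t_i\ne t$ with
\[t_i\to t,\qquad x_i:=x_{t_i}\to x:=x_t,\qquad\theta_{t_i}\to\theta:=\theta_t,\qquad|E_{t_i}|\to|E_t|.\]
The sets are nested, so $E_{t_i}\to E_t$ in $L^1$. Since $t<|x|<1$, Proposition \ref{family}(ii) gives a ball about $x$ in which $E_t$ and all $E_{t_i}$ with $i$ large minimize $J_\lambda$. By (b), the perimeter measures converge there.

By Proposition \ref{family}(iii), $\rho_i:=|x_i-x|>0$. Along a subsequence,
\[\frac{x_i-x}{\rho_i}\to\xi\in S^7,\qquad\frac{E_t-x}{\rho_i}\to P,\qquad\frac{E_{t_i}-x_i}{\rho_i}\to Q,\]
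where $P$ and $Q$ minimize perimeter in $\R^8$ and $P$ is a cone of density $\theta$. For $R>0$, small $\sigma>0$ and large $i$, monotonicity gives
\[\theta_{t_i}\le e^{|\lambda|R\rho_i}\,\Theta(E_{t_i},x_i,R\rho_i)\le e^{|\lambda|\sigma}\,\Theta(E_{t_i},x_i,\sigma).\]
For almost every $\sigma$, the right side tends to $e^{|\lambda|\sigma}\Theta(E_t,x,\sigma)$ as $i\to\infty$, and this tends to $\theta$ as $\sigma\to0$. Hence $\Theta(Q,0,R)=\theta$ for almost every $R$, and so for every $R$. By (a), $Q$ is also a cone of density $\theta>1$.

If $t_i>t$ for infinitely many $i$, then $Q+\xi\subset P$. Otherwise $P-\xi\subset Q$. Both inclusions contradict Lemma \ref{cones}.
\end{proof}

\section{Smooth approximation}\label{sec:approx}

\noindent
It remains to identify the limit of the family. The next statement holds for every $n\ge7$.

\begin{Prop}\label{convergence}
As $t\to0$, we have $E_t\to K$ in $L^1$, and $\partial E_t\to\partial K$ smoothly on compact subsets of $B_1\setminus\{0\}$.
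\end{Prop}

\begin{proof}
As $t\searrow0$, the sets $E_t$ increase to a set $E_0\subset K$ that agrees with $K$ outside $B_1$.

\medskip
\noindent
\emph{Step 1.} We show that $E_0$ minimizes $J_\lambda$ near each point of $B_2\setminus\{0\}$. The set $K_t\setminus B_\epsilon$ is admissible in \eqref{problem} and agrees with $E_t$ outside $B_{3/2}$. Lower semi--continuity and \eqref{energy}, with $\epsilon\to0$, give $J_\lambda(E_0;B_2)\le J_\lambda(K;B_2)$, and hence $J(E_0)\le J(K)$. If $F\subset K$ and $F\triangle E_0\Subset B_2$, the one--sided minimality of $A$ gives $J(F)\ge J(K)\ge J(E_0)$. The claim follows from Lemma \ref{calib} and Lemma \ref{inactive} with $t=0$.

\medskip
\noindent
\emph{Step 2.} We show that $W:=K\setminus E_0$ is null. If not, let $x$ be a point of the support of $\chi_W\mathcal L^{n+1}$ farthest from the origin. Then $0<|x|\le1$, $W\subset B_{|x|}$ and $x\in\partial W$.

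Suppose that $x\in\partial K\cap\partial E_0$. The smooth boundary $\partial K$ has an exterior tangent ball at $x$, so $x$ is a regular point of $\partial E_0$ by (c). By (e), $E_0=K$ near $x$, which contradicts the choice of $x$.

Otherwise, near $x$ either $E_0$ is empty or $K$ is everything. So $W$ coincides near $x$ with $K$ or with the complement of $E_0$, and minimizes $J_\lambda$ or $J_{-\lambda}$ there. Since $W\subset B_{|x|}$, the point $x$ is regular by (c), and $\partial W$ has mean curvature at least $n/|x|$ at $x$. This contradicts $|\lambda|<1$.

Thus $E_0=K$. The smooth convergence follows from Proposition \ref{family}(ii) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $t_j\searrow0$ outside the countable set of Proposition \ref{countable}, and put $A_j=E_{t_j}\subset A$ and $r=1$. Conclusions (i), (ii) and (iii) are Propositions \ref{family}(i), \ref{countable} and \ref{convergence}, respectively. Undoing the initial dilation completes the proof.
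\end{proof}

\section{Higher dimensions}\label{sec:higher}

\noindent
For Theorem \ref{higher} we only need a substitute for Proposition \ref{countable}. Let $C$ be the regular tangent cone and $\Gamma$ its link, which is connected by (e). By Simon's uniqueness theorem \cite[Theorem 5]{SimonAs}, a regular tangent cone of multiplicity--1 is the only tangent cone, and $\rho^{-1}\partial A\to C$ smoothly on compact subsets of $\R^{n+1}\setminus\{0\}$ as $\rho\to0$. Hence $\rho^{-1}K\to D$, where $D$ is one of the two components of $\R^{n+1}\setminus C$.

The following is a version of the smoothness statement in \cite[Theorem 2.1]{HS} and \cite{Liu}. As in those papers, the idea is to prove star--shapedness, starting from the separation of variables of \cite{CHS}.

\begin{Prop}\label{oneside}
Let $c\in(0,1)$, and let $O\subset D$ minimize perimeter in $B_{c|x|}(x)$ for every $x\ne0$. Then every point of $\partial O\setminus\{0\}$ is regular.
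\end{Prop}

\begin{proof}
We take $O$ open and assume that $O\neq\emptyset$. Comparison with balls, summed over dyadic annuli, gives $\Per_{B_R}(O)\le\Lambda R^n$ for all $R>0$, with $\Lambda=\Lambda(n,c)$. Cutting off near the origin then shows that $\partial O$ is stationary in $\R^{n+1}$. By monotonicity and (b), every blow--down of $O$ is a cone with non--empty boundary that satisfies the hypotheses of the proposition. If $0\in\partial O$, so is every blow--up at the origin.

\medskip
\noindent
\emph{Step 1.} We show that any such cone $P$ equals $D$. Let $\Gamma'=\partial P\cap S^n$. By (c) and (e), $P=D$ near each point of $\Gamma'\cap\Gamma$, so $\Gamma'\setminus\Gamma$ is compact. If it were non--empty, a shortest geodesic of $S^n$ from $\Gamma$ to $\Gamma'\setminus\Gamma$ would end at a regular point, by (c). This is excluded by Frankel's argument \cite{Frankel}: the second variations of length along parallel normal fields have negative sum when both endpoints move in minimal hypersurfaces. Hence $\Gamma'\subset\Gamma$ and $P=D$.

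If $0\in\partial O$, the densities of $O$ at the origin and at infinity therefore agree. Then $O$ is a cone, so $O=D$ and we are done. From now on $0\notin\partial O$. By (c) and (e), the set $\partial O\cap C$ is open and closed in the connected set $C\setminus\{0\}$. It misses a neighborhood of the origin, so it is empty, and $\overline O\subset D$.

\medskip
\noindent
\emph{Step 2.} We show that $x\cdot\nu_O>0$ on $\partial O\setminus B_R$ for some $R$. By Step 1 and (b), outside a large ball $\partial O$ is the normal graph over $C$ of a function $u>0$, and the rescalings $\rho^{-1}u(\rho\,\cdot)$ tend smoothly to $0$ as $\rho\to\infty$. With $r=|y|$ for $y\in C$, the function $x\cdot\nu_O$ is a positive multiple of $u-r\partial_ru$.

Suppose that $r\partial_ru\ge u$ at points $y_i\to\infty$. By the Harnack and Schauder estimates, a subsequence of $u(|y_i|\,\cdot)/u(y_i)$ converges smoothly to a positive Jacobi field $w$ on $C\setminus\{0\}$, with $\partial_rw>0$ at some point.

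Let $\phi_1>0,\phi_2,\dots$ be orthonormal eigenfunctions of $-\Delta_\Gamma-|\II_\Gamma|^2$, with eigenvalues $\mu_1<\mu_2\le\cdots$. Testing with a constant shows that $\mu_1<0$. The coefficient $w_k(r)=\int_\Gamma w(r\,\cdot)\phi_k$ solves an Euler equation whose exponents $\gamma_k^\pm$ are the roots of $\gamma(\gamma+n-2)=\mu_k$. Since $w_1>0$ on all of $(0,\infty)$, the roots $\gamma_1^\pm$ are real, hence negative, there is no logarithmic term, and $w_1=ar^{\gamma_1^+}+br^{\gamma_1^-}$ with $a,b\ge0$. For $k\ge2$ we have $\gamma_k^-<\gamma_1^-\le\gamma_1^+<\gamma_k^+$, while $|w_k|\le w_1\max(|\phi_k|/\phi_1)$. Letting $r\to0$ and $r\to\infty$ gives $w_k=0$. So $w=w_1\phi_1$ is decreasing in $r$, a contradiction.

\medskip
\noindent
\emph{Step 3.} Let $N=\overline O\cap\overline B_R$, a compact subset of $D$, and let $d=\dist(\cdot,\R^{n+1}\setminus O)$. Since $s^{-1}O\to D$ as $s\to\infty$, the ratio $d(sx)/s$ has a positive lower bound for $x\in N$ and large $s$. By Step 2, the ray $\{sx\mid s>1\}$ lies in $O$ for $x\in N\cap\partial B_R$, and it is transverse to $\partial O$ at $x$ if $x\in\partial O$. By compactness there is therefore $\epsilon>0$ such that
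\begin{equation}\label{slide}
d(sx)>\epsilon(s-1)
\end{equation}
holds for all $x\in N$ when $s$ is large, and for all $s>1$ when $x\in N\cap\partial B_R$. We claim that \eqref{slide} holds for all $x\in N$ and $s>1$.

If not, by continuity there is $s>1$ with $\min_{x\in N}d(sx)=\epsilon(s-1)=:h$. The minimum is attained on a compact set $Z\subset B_R$. Given $x\in Z$, choose $y\in\partial O$ with $|y-sx|=h$, and put $v=y-sx$. The ball $B_h(sx)$ lies in $O$ and the ball $B_h(y)$ misses $sN$. By (c), both $y$ and $x$ are regular points of $\partial O$. Moreover $sN+v\subset\overline O$, with contact at $y$. By (e), $s\,\partial O+v$ and $\partial O$ coincide near $y$, so $Z$ contains a neighborhood of $x$ in $\partial O$. Thus $Z$ is a compact minimal hypersurface of $\R^{n+1}$ without boundary, which is impossible.

Finally, let $\xi\in\partial O\cap B_R$. By \eqref{slide}, $x+\sigma e\in O$ whenever $\sigma>0$, $|e-\xi|<\epsilon/2$ and $x\in\overline O$ is close enough to $\xi$. This cone condition makes $\partial O$ a Lipschitz graph near $\xi$. Lipschitz weak solutions of the minimal surface equation are smooth \cite[Chapter 27]{Maggi}, so $\xi$ is regular. Points outside $B_R$ are regular by Step 2.
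\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Since $\rho^{-1}\partial A\to C$ smoothly away from the origin, the proof of Lemma \ref{calib} gives $c_1\in(0,1)$ such that $K$ minimizes $J_\lambda$ in $B_{c_1|y|}(y)$ for $0<|y|\le2$. There is also $\kappa>0$ such that $|x|\ge(1+2\kappa)t$ on $K_t$ for all small $t$. Otherwise, rescaling by $t$ would produce a ball in $D$ with the origin on its boundary, contrary to (c).

Put $c=c_1\kappa/(1+\kappa)$. For small $t$ and $0<|x|<\frac12$, the set $E_t$ minimizes $J_\lambda$ in $B_{c|x|}(x)$. Indeed, if $|x|\ge(1+\kappa)t$ this follows from Lemma \ref{inactive}, and if $|x|<(1+\kappa)t$ the ball misses $K_t$.

Suppose that there are $t_j\to0$ and singular points $p_j\in\partial E_{t_j}\cap B_{1/2}$. Then $p_j\ne0$ by Proposition \ref{family}(i), and $p_j\to0$ by Proposition \ref{convergence}. By (b), along a subsequence $|p_j|^{-1}E_{t_j}$ converges to a set $O$ as in Proposition \ref{oneside}, and $p_j/|p_j|$ converges to a singular point of $\partial O$ on $S^n$. This is a contradiction. Hence $\partial E_t\cap B_{1/2}$ is smooth for all small $t$, and we conclude as in Section \ref{sec:approx}, with $r=\frac12$.
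\end{proof}

\end{document}
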